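\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\CH{\mathrm{CH}}

\title{Conic bundles with nodal discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a conic bundle whose discriminant is a very general nodal plane curve of given degree and genus is stably rational only when it is rational. We also find a family of ten-nodal quartic double solids in which the Hodge structure is constant but the integral Chow motive is not.
\end{abstract}

\maketitle

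\section{Introduction}

To decide whether a rationally connected threefold is rational, one may replace it by a Mori fiber space. For conic bundles the resulting problem is now solved. Shokurov conjectured in \cite{Sh} that a standard conic bundle over a rational surface $S$ with discriminant $\Delta$ is irrational if
$$
|2K_S+\Delta|\ne\varnothing,
$$
and Cavenaghi, Katzarkov, Pomerleano and Zhang proved this in \cite{CKPZ}. Their theorem completes the study of rationality of nodal quartic double solids, which Cheltsov, Przyjalkowski and Shramov pursued in \cite{CPS1} and applied to icosahedral subgroups of the Cremona group in \cite{CPS2}.

The same condition does not obstruct stable rationality, as the examples in \cite{BCTSS} show (see also \cite{HKT2}, \cite{TZ}). These examples are special in their families, so one may hope that rationality and stable rationality agree for \emph{very general} conic bundles. Stable irrationality is known for very general conic bundles with smooth plane discriminant of degree at least six by \cite{HKT1}, for very general quartic double solids in families with at most nine nodes by \cite{V2} and \cite{ACV}, and for very general cubic threefolds by \cite{EGS}. Except for the last one, these results come from a degeneration to a threefold with the Artin--Mumford obstruction \cite{AM}, whose discriminant has two components of positive genus. A discriminant of geometric genus one has no such degeneration. Recently Ottem \cite{Ot} treated one example of this kind, a quartic double solid with ten nodes, by reduction to characteristic two.

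In this paper, we settle the problem for nodal discriminants of every degree and every geometric genus on $\P^2$, $\P^1\times\P^1$ and $\F_1$. If the discriminant is very general in its Severi variety, then for every \'etale double cover of its normalization the conic bundle is either rational or has no decomposition of the diagonal (Theorem~\ref{theorem:main}). The proof shows that all the irrational cases other than cubic threefolds specialize to Ottem's family. Our method does not cover discriminants with arbitrary multiple points.

We also show that the obstruction at work here is invisible to topology and to Hodge theory. Namely, we construct a stably rational quartic double solid in the same equisingular family as Ottem's example (Theorem~\ref{theorem:ten}). The resolutions of all threefolds in this family have $H^3(-,\Z)=0$, so their integral Hodge structure is constant. Nevertheless, the integral Chow motive of one of them is a sum of Tate motives, and that of a very general one is not.

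We work over $\C$.

\section{Degenerations of the discriminant}

Let $S$ be a smooth projective rational surface, let $\Delta\subset S$ be a reduced curve with normalization $C$, and let $\eta\in H^1(C,\Z/2)$. By \cite[Theorem~1]{AM}, there is a unique class in $\mathrm{Br}(\C(S))[2]$ whose residue along $\Delta$ is $\eta$ and whose other residues vanish. It is the class of a conic, because $\C(S)$ is a $C_2$-field. Denote by
$$
X(\Delta,\eta)
$$
a smooth projective model of the corresponding conic bundle. Only its birational type will matter.

A smooth projective variety has a \emph{decomposition of the diagonal} if its generic point is rationally equivalent, over its function field, to a constant point. Equivalently, the degree identifies its group $\CH_0$ with $\Z$ over every field extension. This property is a stable birational invariant, and it holds for stably rational and retract rational varieties, see \cite{CTP}.

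\begin{remark}\label{remark:classical}
If $\eta$ is non-zero on two components of $C$, then $X(\Delta,\eta)$ has non-trivial Brauer group by \cite{AM}. Thus, we are mostly interested in irreducible discriminants. If $S$ has a pencil of rational curves whose general member meets $\Delta$ in at most three points outside the base locus, then $X(\Delta,\eta)$ is rational, see \cite{Pr}.
\end{remark}

We need the following form of the specialization method of \cite{V2} and \cite{CTP}. The use of gerbes over root stacks goes back to \cite{HKT1}, and the use of reducible special fibers to \cite{To}. It is important for us that the double cover may split over some components of the special curve.

\begin{proposition}\label{proposition:specialization}
Let $B$ be a smooth curve with a point $0$, and let $\mathcal D\subset S\times B$ be a flat family of reduced nodal curves $\Delta_b$. Let $\mathcal C$ be the normalization of $\mathcal D$, let $\eta\in H^1(\mathcal C,\Z/2)$, and let $\eta_b$ be its pull-back to the normalization of $\Delta_b$. If $X(\Delta_b,\eta_b)$ has a decomposition of the diagonal for very general $b$, then so does $X(\Delta_0,\eta_0)$.
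\end{proposition}

\begin{proof}
We may shrink $B$ and replace it by a finite cover. Let $t$ be a local parameter at $0$. We may assume that the nodes of $\Delta_b$, $b\ne0$, sweep out disjoint sections, along which $\mathcal D$ is locally $xy=0$, and that at each remaining node of $\Delta_0$ it is locally $xy=t^{2k}$ with $k\geqslant1$. Blow up these sections in $S\times B$. At each remaining node, blow up the singular point of the proper transform of $\mathcal D$ successively $k$ times. Denote the resulting smooth threefold by $\mathcal S$, and the smooth proper transform of $\mathcal D$ again by $\mathcal C$.

The special fiber of $\mathcal S\to B$ is reduced. It consists of a blow up $S_0$ of $S$, to which disjoint chains of rational surfaces are attached. Its double curves are rational, and its union with $\mathcal C$ has simple normal crossings. The curve $S_0\cap\mathcal C$ is the normalization of $\Delta_0$. Every other component meets $\mathcal C$ in one smooth rational curve or in two disjoint ones.

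Over the henselization of $B$ at $0$, the group $H^3(\mathcal S,\Z/2)$ vanishes by the blow-up formula. By the Gysin sequence, after replacing $B$ by an \'etale neighborhood of $0$ we find a class
$$
\alpha\in H^2(\mathcal S\setminus\mathcal C,\mu_2)
$$
with residue $\eta$. On the square root stack of $\mathcal S$ along $\mathcal C$ its residue is $2\eta=0$. Hence $\alpha$ extends to the class of a $\mu_2$-gerbe $\mathcal G$ over this root stack. The stack $\mathcal G$ is a smooth separated Deligne--Mumford stack with quasi-projective coarse space $\mathcal S$. Thus, it is a quotient stack by \cite[Theorem~4.4]{Kr}, so it carries a vector bundle $\mathcal E$ on whose fibers all stabilizers act faithfully. Let $P$ be the coarse space of $\P(\mathcal E\oplus\mathcal O)$. Let $\mathcal X\to P$ be a resolution that is functorial for smooth morphisms, see \cite[Theorem~3.36]{Ko}. It is projective over $\mathcal S$.

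Over $\mathcal S\setminus\mathcal C$, both $P$ and $\mathcal X$ are \'etale locally trivial fibrations. Let $U$ be a small \'etale neighborhood of a point of $\mathcal C$, and let $f\colon U\to\mathbb A^1$ be an equation of $\mathcal C$. Then $\mathcal G_U$ is the quotient stack of the double cover $z^2=f$ by a group $\Gamma$ of order four, and $\mathcal E$ is induced by a representation $W$ of $\Gamma$. Therefore,
$$
P_U=U\times_{\mathbb A^1}P_0,\qquad P_0=\big(\mathbb A^1_z\times\P(W\oplus\C)\big)/\Gamma.
$$
Since $f$ is smooth, we get $\mathcal X_U=U\times_{\mathbb A^1}\widetilde P_0$, where $\widetilde P_0$ is the resolution of $P_0$. The function $f$ and the equations of the components of the special fiber are part of a coordinate system on $U$. It follows that the special fiber $\mathcal X_0$ is reduced and has simple normal crossings.

Let $Z\subset\mathcal S$ be a general fiber, a component of the special fiber, or a double curve. Its preimage $\mathcal X_Z$ is smooth and connected. It is birational to the coarse space of the restriction of $\mathcal E$ to the gerbe over $\C(Z)$. This gerbe also carries a rank two bundle $\mathcal E_0$ on which $\mu_2$ acts by $-1$, and the coarse space of $\mathcal E_0$ is birational to a line bundle over the conic with class $\alpha|_{\C(Z)}$. Projecting $\mathcal E\oplus\mathcal E_0$ to its two summands, we see that $\mathcal X_Z$ is stably birational to this conic.

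Since $Z$ is transversal to $\mathcal C$, the residue of $\alpha|_Z$ is $\eta|_{Z\cap\mathcal C}$. Thus, $\mathcal X_b$ is stably birational to $X(\Delta_b,\eta_b)$ for general $b$, and $Y=\mathcal X_{S_0}$ is stably birational to $X(\Delta_0,\eta_0)$. If $Z$ is any other component or a double curve, then the residue vanishes and $Z$ is rational. Then the conic splits, and $\mathcal X_Z$ is stably rational.

Put $L=\C(Y)$. For a union of two closed subschemes there is an exact sequence
$$
\CH_0(Y'\cap Y'')\to\CH_0(Y')\oplus\CH_0(Y'')\to\CH_0(Y'\cup Y'')\to0.
$$
Removing the end components of the chains one at a time, we conclude that
$$
\CH_0(Y_L)\cong\CH_0\big((\mathcal X_0)_L\big).
$$
By assumption, the generic fiber of $\mathcal X$ has a decomposition of the diagonal over $\C((t^{1/n}))$ for some $n$. The generic point of $Y$ and a general closed point of $Y$ give smooth $L$-points of $\mathcal X_0$. They lift to sections over $L[[t^{1/n}]]$, which are rationally equivalent on the generic fiber. By specialization of cycles, the two points are rationally equivalent on $(\mathcal X_0)_L$, and hence on $Y_L$.
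\end{proof}

Now let $S$ be $\P^2$, $\P^1\times\P^1$ or $\F_1$. Denote by $V(D,g)$ the Severi variety of irreducible nodal curves of geometric genus $g\geqslant1$ in a linear system $|D|$. If non-empty, it is smooth and irreducible by \cite{Ha} and \cite{Ty}. The pairs $(\Delta,\eta)$ with $\eta\ne0$ form a finite \'etale cover
$$
R(D,g)\to V(D,g).
$$
Every component of $R(D,g)$ maps onto $V(D,g)$. We call a component \emph{obstructed} if the threefold $X(\Delta,\eta)$ attached to its very general point has no decomposition of the diagonal.

\begin{corollary}\label{corollary:all}
If a component of $R(D,g)$ is not obstructed, then the threefolds attached to all its points have a decomposition of the diagonal.
\end{corollary}

\begin{proof}
The threefolds attached to very general points are abstractly isomorphic to the one attached to the geometric generic point, so all of them have a decomposition. Apply Proposition~\ref{proposition:specialization} to a curve joining a given point with a very general one.
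\end{proof}

\section{Quartic double solids with ten nodes}

Let $X$ be the double cover of $\P^3$ branched over a quartic with a node $O$. Write the equation of the quartic as
$$
F=Qw^2+2Gw+H,
$$
where $Q$, $G$, $H$ are ternary forms of degrees $2$, $3$, $4$, and the conic $Q=0$ is smooth. Put $\Phi=G^2-QH$, and let $\Delta\subset\P^2$ be the sextic $\Phi=0$. The blow up of $X$ at the point over $O$ is the conic bundle $y^2=Qw^2+2Gwv+Hv^2$. Since
$$
QF=(Qw+G)^2-\Phi,
$$
its Brauer class is the symbol $(Q,\Phi)$.

\begin{remark}\label{remark:projection}
The following classical facts are immediate from these equations.
\begin{itemize}
\item[(i)] Singular points of the quartic with $Q\ne0$ correspond bijectively to singular points of $\Delta$ off the conic, and nodes correspond to nodes.
\item[(ii)] A point of the conic is singular on $\Delta$ if and only if $G=H=0$ there, that is, the corresponding line through $O$ lies on the quartic.
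\item[(iii)] Suppose that $X$ is nodal, and that $\Delta$ is reduced and does not contain the conic. Then $X$ is $\Q$-factorial if and only if no curve in $\P^2$ has reducible preimage in the conic bundle. This means that $Q$ is not a square on any component of $\Delta$.
\end{itemize}
\end{remark}

For nodal $X$, denote by $\widetilde X$ the blow up of all nodes. Let $\mathcal F$ be the set of quartics with exactly ten nodes and no other singularities for which $X$ is $\Q$-factorial and $\mathrm{Br}(\widetilde X)=0$. By the formula of \cite{Cl} for $b_3(\widetilde X)$, these two conditions together mean that
$$
H^3(\widetilde X,\Z)=0.
$$
Thus, $\mathcal F$ is open and closed in the variety of ten-nodal quartics.

\begin{theorem}[\cite{Ot}]\label{theorem:Ottem}
There is a quartic double solid with ten nodes whose resolution has an integral cohomological decomposition of the diagonal, but no decomposition of the diagonal in the Chow group.
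\end{theorem}

The quartic in Theorem~\ref{theorem:Ottem} belongs to $\mathcal F$. Indeed, a cohomological decomposition forces the Brauer group to vanish, and a ten-nodal quartic double solid that is not $\Q$-factorial is rational by \cite[Theorem~1.5]{CPS1}. In this section we prove the following result.

\begin{theorem}\label{theorem:ten}
The variety $\mathcal F$ is irreducible. It contains a quartic whose double solid is stably rational, while for its very general member the threefold $\widetilde X$ has no decomposition of the diagonal.
\end{theorem}

Note that all these threefolds are irrational by \cite{CKPZ}.

\begin{corollary}\label{corollary:Tate}
There is a smooth projective family of threefolds over an irreducible base with the following properties. The integral cohomology of every fiber is torsion free and generated by algebraic cycles. The integral Chow motive of one fiber is a sum of Tate motives, and that of a very general fiber is not.
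\end{corollary}

\begin{proof}
Take the family of threefolds $V=\widetilde X$ given by the equations of quartics in $\mathcal F$. They are simply connected and have $H^3(V,\Z)=0$, so their cohomology is torsion free. It is algebraic by \cite{V1}. A variety whose motive is a sum of Tate motives has a decomposition of the diagonal. It remains to prove the converse for $V$.

Let $\gamma_i$ and $\gamma_i^\vee$ be cycles giving dual bases of $H^*(V,\Z)$, and put
$$
\epsilon=[\Delta_V]-\sum\gamma_i\times\gamma_i^\vee,
$$
where $\Delta_V$ is the diagonal. This is a homologically trivial idempotent. If $V$ has a decomposition of the diagonal, then $\epsilon$ and its transpose are both supported over a divisor in the first factor. Hence $\epsilon=\beta\circ i^*=i_*\circ\beta'$, where $i\colon Z\to V$ is a morphism from a smooth, possibly disconnected, surface. The correspondence $i^*i_*$ is a one-cycle on $Z\times Z$. Thus, $\epsilon=\epsilon^2$ factors through a Tate twist of the motive of a possibly disconnected curve. Homologically trivial self-correspondences of a curve are nilpotent, so $\epsilon=0$.
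\end{proof}

We first describe a very general member of $\mathcal F$. The irreducibility assertion can also be deduced from Catanese's classification \cite{Ca}.

\begin{lemma}\label{lemma:general}
The variety $\mathcal F$ is irreducible. For its very general member, $\Delta$ is an irreducible sextic with nine nodes, and $X$ is birational to $X(\Delta,\eta)$ with $\eta\ne0$.
\end{lemma}

\begin{proof}
Take a very general member of any component of $\mathcal F$. By the local Torelli theorem, the Picard group of its minimal resolution is spanned over $\Q$ by the hyperplane class $h$ and the exceptional curves $E_i$. A line would have class $\frac14h-\frac12\sum m_iE_i$ with $m_i\in\Z$. Its square $\frac14-\frac12\sum m_i^2$ is not an integer, so the quartic contains no lines.

By Remark~\ref{remark:projection}, the singularities of $\Delta$ are nine nodes off the conic, and $H$ does not vanish where $\Delta$ meets the conic. On $\Delta$ one has $Q=G^2/H$, so $\sqrt Q$ defines an \'etale double cover $\eta$ of the normalization. It is non-trivial on each component, because $X$ is $\Q$-factorial. The class $(Q,\Phi)$ is unramified along the conic, so $X$ is birational to $X(\Delta,\eta)$. Hence $\Delta$ is irreducible by Remark~\ref{remark:classical}.

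Consider the double cover $\P^1\times\P^1\to\P^2$ branched over the conic. The normalization of the preimage of $\Delta$ is an elliptic curve $E$ with a free involution $\iota$. It is mapped to $\P^1\times\P^1$ by $(\phi,\phi\circ\iota)$, where $\phi$ is a function of degree six. The triples $(E,\iota,\phi)$ form an irreducible family, and it is an open condition that the resulting sextic has exactly nine nodes, all off the conic. Finally, the forms $Q$ and $\Phi$ determine $G$ up to sign and multiples of $Q$, so they determine the quartic up to a projective transformation. Thus, very general members of all components of $\mathcal F$ lie in one irreducible family of ten-nodal quartics.
\end{proof}

Now we let $E$ break into two rational curves. For real $c$ with $|c|<1$, put
$$
m_c(\zeta)=\frac{\zeta-c}{1-c\zeta},
$$
so that $m_0=\zeta$ and $m_c(\pm1)=\pm1$. A product of $n$ such functions is a Blaschke product. Hence it takes the value $1$ at $n$ distinct points, all on the unit circle.

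Put $\zeta=z^3$, and write $f^*(z)=f(1/z)$. Then $m_cm_c^*=1$. Fix $a=\frac12$, $b=\frac14$, $c=\frac13$, and put
$$
\psi=\frac{\zeta-a}{1-b\zeta},\qquad \phi_1=z\psi,\qquad \phi_2=m_c\psi.
$$
Then $\psi/\psi^*=m_am_b$, and
$$
t=\psi\psi^*=\phi_1\phi_1^*=\phi_2\phi_2^*=\frac{1+a^2-a(\zeta+\zeta^{-1})}{1+b^2-b(\zeta+\zeta^{-1})}
$$
generates the field $\Bbbk=\C(\zeta+\zeta^{-1})$. In the plane with affine coordinates $(t,u)$, let $\Delta_i$ be the curve parametrized by $u=\phi_i+\phi_i^*$. Put $Q=u^2-4t$, so that
\begin{equation}\label{equation:Q}
Q|_{\Delta_i}=(\phi_i-\phi_i^*)^2.
\end{equation}

\begin{lemma}\label{lemma:sextic}
The curve $\Delta=\Delta_1\cup\Delta_2$ is a sextic whose singularities are eleven nodes. Exactly two of them lie on the conic $Q=0$. The divisor cut out by $\Delta$ on this conic is twice a reduced divisor.
\end{lemma}

\begin{proof}
The curves $\Delta_1$ and $\Delta_2$ are given by
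$$
u^3-3tu=f_1(t)\qquad\text{and}\qquad u=f_2(t),
$$
where $f_1=\zeta\psi^3+\zeta^{-1}\psi^{*3}$ and $f_2=\phi_2+\phi_2^*$. The poles of $f_1$ are a triple pole at $t=\infty$ and a simple pole at $t=a/b$. The poles of $f_2$ are simple, and lie at $t=\infty$ and at the value of $t$ for $\zeta=c$. Hence $\Delta_1$ is an irreducible quartic and $\Delta_2$ is a smooth conic. Both are transversal to the line at infinity, and neither meets the conic $Q=0$ there. Both pass through the common point $p$ of the lines $t=\mathrm{const}$, and the line $t=a/b$ meets $\Delta_1$ only at $p$.

The discriminant of the cubic $u^3-3tu-f_1$ is
\begin{equation}\label{equation:discriminant}
-27(\phi_1^3-\phi_1^{*3})^2.
\end{equation}
It vanishes when $\zeta^2(m_am_b)^3=1$. This equation has eight simple solutions on the unit circle, including $\pm1$. Thus, as a function of $t$, the discriminant has two simple zeros and three double zeros. At these zeros $t\ne0$, so the cubic has no triple root. Therefore, the singularities of $\Delta_1$ are three nodes. At each of them $u^2=t$, so that $Q=-3t\ne0$.

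A finite point of $\Delta_2$ lies on $\Delta_1$ if $\phi_2^3=\phi_1^{*3}$ or $\phi_2^3=\phi_1^3$, that is, if
\begin{equation}\label{equation:intersection}
\zeta(m_am_bm_c)^3=1\qquad\text{or}\qquad m_c^3=\zeta.
\end{equation}
The first equation has ten solutions on the unit circle, including $\pm1$, and they give six points. The second one is equivalent to
$$
(\zeta^2-1)(\zeta^2+18\zeta+1)=0,
$$
and gives one more point, with $|\zeta|\ne1$. Together with $p$, we have found eight distinct points. By B\'ezout's theorem, the two curves meet transversally at smooth points. Thus, $\Delta$ has eleven nodes.

By \eqref{equation:Q}, the conic $Q=0$ meets $\Delta_2$ where $m_am_bm_c^2=1$. This forces $|\zeta|=1$ and makes the two equations \eqref{equation:intersection} equivalent. Hence the only nodes on the conic are the two points with $\zeta=\pm1$. On $\Delta_1$ they are the points $z=\pm1$.

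Finally, all solutions of $\phi_i/\phi_i^*=1$ are simple, because this is true for
$$
(\phi_1/\phi_1^*)^3=\zeta^2(m_am_b)^3\qquad\text{and}\qquad\phi_2/\phi_2^*=m_am_bm_c^2.
$$
The parametrization of $\Delta_i$ by $z$ or $\zeta$ is a double cover ramified at $\pm1$. By \eqref{equation:Q}, each $\Delta_i$ is transversal to the conic at the two nodes, and is simply tangent to it at the other common points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:ten}]
The variety $\mathcal F$ is irreducible by Lemma~\ref{lemma:general}. A decomposition of the diagonal specializes in smooth families by \cite{V2}, so the assertion about a very general member follows from Theorem~\ref{theorem:Ottem}.

Let $\Phi$ be the equation of the sextic from Lemma~\ref{lemma:sextic}. It is a square modulo $Q$, so that $\Phi=G^2-QH$ for a cubic $G$ with simple zeros on the conic and a quartic $H$. Put $F=Qw^2+2Gw+H$. By Remark~\ref{remark:projection}, the surface $F=0$ has the node $O$ and nine nodes with $Q\ne0$.

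Any other singular point satisfies $Q=G=H=0$, so it lies over one of the two nodes of $\Delta$ on the conic. There $Q$ and $G$ are local coordinates. Write $dH=\kappa\,dQ+2\lambda\,dG$. Then
$$
dF=(w^2+\kappa)\,dQ+2(w+\lambda)\,dG
$$
can vanish only if $\kappa=-\lambda^2$. In that case the quadratic part of $\Phi$ is $(G-\lambda Q)^2$, which is impossible at a node. Thus, the quartic has exactly ten nodes and no other singularities.

Put $\delta=(\zeta-\zeta^{-1})^2\in\Bbbk$. By \eqref{equation:Q}, the function $Q/\delta$ is a square on both $\Delta_i$. Since $\delta$ is not a square in $\Bbbk$, and the fields $\C(\Delta_i)$ have odd degrees over $\Bbbk$, the double solid $X$ is $\Q$-factorial by Remark~\ref{remark:projection}. Moreover, the classes
$$
(Q,\Phi)\qquad\text{and}\qquad\big(\delta,(u^3-3tu-f_1)(u-f_2)\big)
$$
have the same residues on $\P^1_\Bbbk$. They coincide, because $\mathrm{Br}(\Bbbk)=0$. Substituting $x=1/(u-f_2)$, we see that $\C(X)$ is the function field of a Ch\^atelet surface
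$$
y_1^2-\delta y_2^2=P(x)
$$
over $\Bbbk$, where $P$ is an irreducible cubic. By \eqref{equation:discriminant}, the discriminant of $P$ equals $\delta$ up to a square. Such a surface is stably rational over $\Bbbk$ by \cite[Th\'eor\`eme~1]{BCTSS}. Since $\Bbbk=\C(t)$, the threefold $X$ is stably rational. In particular, $\mathrm{Br}(\widetilde X)=0$, so the quartic belongs to $\mathcal F$.
\end{proof}

\begin{remark}
The icosahedral threefold $X_{10}'$, whose rationality was left open in the arXiv version of \cite{CPS2}, does not come from $\mathcal F$. Dolgachev showed in \cite{Do} that its branch surface is a symmetroid. Accordingly, the sextic displayed in \cite{CPS2} is reducible over $\C$: its equation is $A^2+B^2=0$, where
\begin{align*}
A&=2(z_1-z_2)(2z_1+z_2+z_3)(z_1+2z_2+z_3),\\
B&=3z_3(z_1^2+z_1z_2+z_2^2+z_1z_3+z_2z_3).
\end{align*}
\end{remark}

\section{Stable rationality criterion}

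Let $S$ be $\P^2$, $\P^1\times\P^1$ or $\F_1$. Our main result is the following.

\begin{theorem}\label{theorem:main}
Let $\Delta$ be a very general curve in a Severi variety $V(D,g)$ on $S$, and let $\eta$ be any non-trivial \'etale double cover of its normalization. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $X(\Delta,\eta)$ is rational;
\item[(ii)] $X(\Delta,\eta)$ is stably rational;
\item[(iii)] $X(\Delta,\eta)$ is retract rational;
\item[(iv)] $X(\Delta,\eta)$ has a decomposition of the diagonal.
\end{itemize}
They hold if and only if $|2K_S+D|=\varnothing$ and $X(\Delta,\eta)$ is not birational to a smooth cubic threefold.
\end{theorem}

\begin{corollary}
Let $\Delta$ be a very general plane curve of degree $d\geqslant6$ and geometric genus one, and let $\eta\ne0$. Then $X(\Delta,\eta)$ has a smooth projective model with $H^3(-,\Z)=0$, but has no decomposition of the diagonal.
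\end{corollary}

\begin{proof}
Over the blow up of the nodes of $\Delta$ there is a standard model whose discriminant is a smooth elliptic curve. Its Prym variety and its Brauer group are trivial, see \cite{Pr}. Now apply Theorem~\ref{theorem:main}.
\end{proof}

We will use the classical independence of local deformations of a curve.

\begin{lemma}\label{lemma:versal}
Let $\Delta_0\in|D|$ be a reduced curve with only nodes and ordinary cusps. Suppose that every component $\Gamma$ of $\Delta_0$ has fewer than $-K_S\cdot\Gamma$ cusps. Then the germ of $|D|$ at $\Delta_0$ maps smoothly onto the product of the versal deformation spaces of its singular points.
\end{lemma}

\begin{proof}
Let $\nu\colon C\to\Delta_0$ be the normalization, and let $\Xi\subset C$ be the reduced preimage of the cusps. The Jacobian ideal $\mathcal J\subset\mathcal O_{\Delta_0}$ is the conductor at a node. At a cusp $(s^2,s^3)$ it is $s^3\C[[s]]$, while the conductor is $s^2\C[[s]]$. Hence
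$$
\mathcal J(D)\cong\nu_*\mathcal O_C(K_C-\nu^*K_S-\Xi),
$$
so that $H^1(\mathcal J(D))=0$. Since $H^1(\mathcal O_S)=0$, the differential of the map in question is surjective.
\end{proof}

In the next three lemmas we assume that $2K_S+D$ is nef. Then
$$
D\sim-2K_S+L_1+\ldots+L_r,
$$
where $r\geqslant0$, and each $L_j$ is a general line, a general fiber of a ruling, or the pull-back to $\F_1$ of a general line.

\begin{lemma}\label{lemma:base}
All components of $R(-2K_S,1)$ are obstructed.
\end{lemma}

\begin{proof}
Let $S=\P^2$. The variety $R(-2K_S,1)$ is irreducible. Indeed, it is dominated by the irreducible family of elliptic curves with a point of order two, a line bundle of degree six, and three sections. It is obstructed by Theorem~\ref{theorem:ten}, Lemma~\ref{lemma:general} and Corollary~\ref{corollary:all}. Thus, for a very general nine-nodal sextic $\Delta$, none of the three threefolds $X(\Delta,\eta)$ has a decomposition of the diagonal.

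Blowing up a node of $\Delta$, we get a curve in $V(-2K_S,1)$ for $S=\F_1$. Moreover, $\Delta$ has two nodes such that the line through them meets $\Delta$ in two further distinct points. To see this, take six general lines $\ell_i$, $i\in\Z/6$, smooth the points $\ell_i\cap\ell_{i+1}$ using Lemma~\ref{lemma:versal}, and consider the nodes near $\ell_1\cap\ell_3$ and $\ell_2\cap\ell_4$. Blowing up two such nodes and contracting the line, we get a curve in $V(-2K_S,1)$ for $S=\P^1\times\P^1$. In both cases every component of $R(-2K_S,1)$ has a point over this curve, so Corollary~\ref{corollary:all} applies.
\end{proof}

\begin{lemma}\label{lemma:genus-one}
All components of $R(D,1)$ are obstructed.
\end{lemma}

\begin{proof}
Let $A$ be a very general curve in $V(-2K_S,1)$, and put
$$
\Delta_0=A+L_1+\ldots+L_r.
$$
By Lemma~\ref{lemma:versal}, we can smooth one point of $A\cap L_j$ for each $j$ and keep all other nodes. This gives a family of curves $\Delta_b\in V(D,1)$, whose normalizations degenerate to the normalization of $A$ with $r$ rational tails. All vanishing cycles are homologically trivial. Therefore, every non-zero class $\eta_b$ extends to the special fiber, and the extension is non-zero on the normalization of $A$. By Lemma~\ref{lemma:base}, the threefold $X(\Delta_0,\eta_0)=X(A,\eta_0)$ has no decomposition of the diagonal. Every component of $R(D,1)$ has a point over $\Delta_b$, so it is obstructed by Proposition~\ref{proposition:specialization} and Corollary~\ref{corollary:all}.
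\end{proof}

For larger genus, $R(D,g)$ may be reducible, and a given double cover may ramify or split when the discriminant acquires a node. The next argument uses two cusps to find a degeneration adapted to the cover.

\begin{lemma}\label{lemma:induction}
All components of $R(D,g)$ are obstructed for every $g\geqslant1$.
\end{lemma}

\begin{proof}
We use induction on $g$. By Lemma~\ref{lemma:genus-one}, we may assume that $2\leqslant g\leqslant p_a(D)$. Let $A_1$ and $A_2$ be general translates under $\mathrm{Aut}(S)$ of an irreducible cuspidal curve in $|-K_S|$. The curve
$$
\Delta_0=A_1+A_2+L_1+\ldots+L_r
$$
has two cusps, and its other singular points are nodes. Its dual graph is connected and has first Betti number $p_a(D)-2$. Choose a set $\Sigma$ of nodes that forms a connected spanning subgraph with first Betti number $g-2$.

Let $T$ be a small neighborhood of $\Delta_0$ in the locus of deformations that keep all nodes outside $\Sigma$. By Lemma~\ref{lemma:versal}, it is smooth. Its coordinates include the smoothing parameters of the nodes in $\Sigma$ and the coefficients of the versal deformations
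\begin{equation}\label{equation:cusp}
y^2=x^3+a_ix+b_i,\qquad i=1,2,
\end{equation}
of the cusps. A general curve in $T$ belongs to $V(D,g)$.

Suppose that a component $R$ of $R(D,g)$ is not obstructed. It contains a pair $(\Delta,\eta)$ with $\Delta$ general in $T$. The normalization $C$ of $\Delta$ contains the Milnor fibers $M_1$ and $M_2$ of the cusps, which are disjoint one-holed tori. The three non-zero elements of $H_1(M_i,\Z/2)$ are the classes of the cycles that vanish when two roots of the cubic in \eqref{equation:cusp} collide. Their sum is zero, so $\eta$ vanishes on at least one of them. Denote such an element by $u_i$. The classes $u_1$ and $u_2$ are non-zero and distinct in $H_1(C,\Z/2)$, because the intersection form is non-degenerate on each $H_1(M_i,\Z/2)$, and these two subspaces are orthogonal. Thus, we may assume that $u_1$ is not Poincar\'e dual to $\eta$.

Move $(a_1,b_1)$ so that $u_1$ vanishes, keeping the other coordinates fixed. We arrive at a curve $\Delta'$ with one more node. It is irreducible because $u_1\ne0$, so that $\Delta'\in V(D,g-1)$. The curve $C$ degenerates to a curve $C'$ with one node. Since $\eta(u_1)=0$, the class $\eta$ extends to $C'$. The only non-zero class in $H^1(C',\Z/2)$ that vanishes on the normalization of $C'$ is the one dual to $u_1$. Hence $\eta$ induces a non-zero class $\eta'$ on the normalization of $\Delta'$.

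Near $\Delta'$, the variety $V(D,g-1)$ is a smooth hypersurface in $T$. Therefore, every point of $R(D,g-1)$ close to $(\Delta',\eta')$ is a limit of points of $R$ in the same way. By Corollary~\ref{corollary:all} and Proposition~\ref{proposition:specialization}, the threefolds attached to all these points have a decomposition of the diagonal. This contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Each of the conditions (i)--(iii) implies the next one. Since smooth cubic threefolds are irrational by \cite{CG}, it is enough to prove two assertions. If $|2K_S+D|\ne\varnothing$, then (iv) fails. If $|2K_S+D|=\varnothing$, then either $X(\Delta,\eta)$ is rational, or it is birational to a smooth cubic threefold and (iv) fails.

Suppose that $S=\F_1$, and that the image of $\Delta$ in $\P^2$ has degree $d$ and multiplicity $m$ at the blown up point. If $m\leqslant1$, then up to a projective transformation this image is very general in its Severi variety, and $|2K_S+D|\ne\varnothing$ exactly when $d\geqslant6$. So this case reduces to $S=\P^2$. If $m\geqslant2$, then $2K_S+D$ is nef when $d-m\geqslant4$, and is not effective otherwise. On the other two surfaces every effective divisor is nef. Thus, the first assertion follows from Lemma~\ref{lemma:induction}.

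Now let $|2K_S+D|=\varnothing$. If $S\ne\P^2$, then $\Delta$ has degree at most three on the fibers of a ruling, so $X(\Delta,\eta)$ is rational by Remark~\ref{remark:classical}. If $S=\P^2$, then $\Delta$ has degree at most five. Projecting from a point of maximal multiplicity on $\Delta$, we get the same conclusion unless $\Delta$ is a smooth quintic.

In the latter case, consider the theta characteristic $\eta\otimes\mathcal O_\Delta(1)$. If it is even, then $X(\Delta,\eta)$ is rational. The pairs for which it is odd are exactly those obtained by projecting a smooth cubic threefold from a line with smooth discriminant. For both facts, see \cite{Be} and \cite{Pr}. The pairs consisting of a cubic and a line on it form an irreducible family, so a very general odd pair comes from a very general cubic threefold. Such a threefold has no decomposition of the diagonal by \cite{EGS}.
\end{proof}

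\end{document}
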